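\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Rigidity expanders of degree $2d$ in $d$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove, in every dimension $d\geq2$, the conjecture of Jord\'an and Tanigawa and of Lew, Nevo, Peled and Raz that there are no $2d$-regular $d$-rigidity expanders. More strongly, we show that there is an absolute constant $c>0$ such that, for all $d\geq2$ and $n\geq d+1$, some minimally $d$-rigid graph on $n$ vertices has maximum degree at most $2d$ and $d$-dimensional algebraic connectivity at least $c$. It follows that, for $d\geq 2$, families of $k$-regular $d$-rigidity expanders exist if and only if $k\geq2d$. The proof uses Henneberg-type extensions to reduce the rigidity matrix to an averaging operator with a large symmetry group, and then estimates the fully symmetric block of this operator and its remaining blocks separately.
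\end{abstract}

\noindent\textbf{Keywords}: infinitesimal rigidity; stiffness matrix; algebraic connectivity; rigidity expander; gain graph; non-free group action.

\section{Introduction}

A bar-joint framework is infinitesimally rigid if every non-trivial assignment of velocities to its joints changes the length of some bar to first order. In applications such as the control of formations \cite{ZH}, it also matters how large this change must be. The usual measure is the smallest non-trivial eigenvalue of the stiffness matrix. Jord\'an and Tanigawa \cite{JT} defined the \emph{$d$-dimensional algebraic connectivity} $a_d(G)$ of a graph $G$ to be the supremum of this eigenvalue over all realisations of $G$ in $\R^d$, and used it to study the rigidity of random subgraphs. For $d=1$ it is the algebraic connectivity of Fiedler \cite{Fiedler}. See \cite{LNPR1,LNPR2,WL} for further work on the spectra of stiffness matrices.

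A basic question is how sparse a large graph can be if $a_d$ is to stay away from zero. A sequence of graphs of increasing order is a family of \emph{$d$-rigidity expanders} if $a_d$ has a positive lower bound on the sequence. For $d=1$ these are ordinary expanders, and $k$-regular families exist precisely when $k\geq3$ (see \cite{HLW}). Lew, Nevo, Peled and Raz \cite{LNPR2} constructed $k$-regular $d$-rigidity expanders for all $d\geq2$ and $k\geq2d+1$. For $k<2d$, a large $k$-regular graph has too few edges to be rigid.

This leaves the degree $k=2d$, at which a graph has only $\binom{d+1}{2}$ more edges than rigidity requires. Jord\'an and Tanigawa \cite{JT} conjectured that there are no $4$-regular $2$-rigidity expanders, and Lew, Nevo, Peled and Raz \cite{LNPR1,LNPR2} conjectured that there are no $2d$-regular $d$-rigidity expanders for any $d$. For $d=1$ this just says that long cycles do not expand. To our knowledge, the conjecture has remained open for every $d\geq2$.

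Our use of lifts and blocks comes from the theory of symmetric frameworks. There, the rigidity matrix splits into blocks indexed by the irreducible representations of the group \cite{Schulze}, and the blocks can be read off from a group-labelled quotient graph, or gain graph \cite{JKT,ST}. La Porta and Schulze \cite{LPS} use this to characterise symmetry-generic infinitesimal rigidity in the plane for a range of rotational groups. They control each block by Henneberg-type extensions of the gain graph, they treat the blocks which contain trivial motions apart from the others, and they allow a vertex to be fixed by the whole group. Our proof has similar features, but we estimate singular values instead of ranks, and we use non-abelian groups which act only combinatorially.

We show that the conjecture is false for every $d\geq2$. There is a single $2d$-regular gain graph whose lifts along any two-generator family of expanding groups are $d$-rigidity expanders (Theorem~\ref{thm:symmetric}). Using a non-free action with a fixed vertex, we then remove the redundant edges as well. For all $n\geq d+1$, we obtain a \emph{minimally} $d$-rigid graph on $n$ vertices with maximum degree at most $2d$ and $a_d\geq c$, where $c>0$ depends on neither $n$ nor $d$ (Theorem~\ref{thm:main}). For large $n$, neither the number of edges nor the maximum degree can be lowered, and the bound on $a_d$ is best possible up to the value of $c$. Minimally rigid graphs with $a_d$ bounded below were also found in \cite{LNPR2}, but these generalise stars and have unbounded degree.

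The difference between $d=1$ and $d\geq2$ is that in the plane one can build a lever. A bar makes two velocity components equal, whereas a lever, at the same net cost of one constraint, makes one component the average of two others. A square system of averaging equations can be well conditioned modulo the constants, even if each variable occurs in a bounded number of equations.

Several ingredients have earlier sources. Linkages which perform arithmetic go back to Kempe \cite{Kempe} (see also \cite{KM}). Placing the joints in clusters at the vertices of a simplex, so that the constraints decouple, is an idea used in \cite{JT,LNPR1,LNPR2}. Our coordinates are those of projective statics \cite{CW}, and chains of expanders of geometrically increasing size are familiar from superconcentrators \cite{Pippenger}.

In Section~\ref{sec:stiffness} we recall the definition of $a_d$ and choose coordinates. Section~\ref{sec:gain} introduces averaging networks and estimates their blocks. The extensions are described in Section~\ref{sec:extensions}, and in Section~\ref{sec:transfer} we use them to turn networks into frameworks. The main results are proved in Section~\ref{sec:final}. In Section~\ref{sec:abelian} we show that abelian groups could not have been used, and we list some open questions.

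\section{Stiffness of frameworks}\label{sec:stiffness}

A \emph{framework} in $\R^d$ is a pair $(G,p)$, where $G$ is a finite simple graph with at least $d+1$ vertices and $p:V(G)\to\R^d$ sends adjacent vertices to distinct points. The \emph{normalised rigidity matrix} $R(G,p)$ maps a velocity assignment $m:V(G)\to\R^d$ to the vector with entries
\[
\frac{\langle p(u)-p(v),\,m(u)-m(v)\rangle}{\|p(u)-p(v)\|},\qquad uv\in E(G).
\]
The \emph{stiffness matrix} is $L(G,p)=R(G,p)^TR(G,p)$. Writing $\lambda_1\leq\lambda_2\leq\cdots$ for its eigenvalues, we let
\[
a_d(G)=\sup_p\,\lambda_{\binom{d+1}{2}+1}(L(G,p)).
\]
Our frameworks will have coincident non-adjacent joints. Since $L(G,p)$ is continuous in $p$, the supremum is the same if $p$ is required to be injective, or generic.

Adding edges cannot decrease $a_d$. The graph $G$ is \emph{$d$-rigid} if some $R(G,p)$ has rank $d|V(G)|-\binom{d+1}{2}$, that is, if $a_d(G)>0$. It is \emph{minimally $d$-rigid} if, in addition, it has exactly $d|V(G)|-\binom{d+1}{2}$ edges. Since $L(G,p)$ has trace $2|E(G)|$, we have
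\begin{equation}\label{eq:trace}
a_d(G)\leq\frac{2|E(G)|}{d|V(G)|-\binom{d+1}{2}}.
\end{equation}

The norm of a vector, a matrix, or a family of these is the square root of the sum of the squares of the absolute values of all entries. For linear maps we use the operator norm.

From now on $d\geq2$. Let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$, and let $\mathbf1$ be its sum. We identify $\R^d$ isometrically with the affine hyperplane $H=\{x:\langle x,\mathbf1\rangle=1\}$, so that velocities lie in $\mathbf1^\perp$.

\begin{definition}
A \emph{field} on a framework $(G,p)$ in $H$ is a map $w:V(G)\to\R^{d+1}$ such that $\langle w(v),p(v)\rangle=0$ for all $v$. Its \emph{strain} $s\in\R^{E(G)}$ is given by
\begin{equation}\label{eq:strain}
s(uv)=\langle w(u),p(v)\rangle+\langle w(v),p(u)\rangle.
\end{equation}
For a skew-symmetric matrix $S$ of order $d+1$, the \emph{trivial field} $w^S(v)=S^Tp(v)$ has zero strain. We say $(G,p)$ is \emph{$\kappa$-stiff} if all of its bars have length at most $3$, and for every field $w$, with strain $s$, there is a skew-symmetric $S$ such that $\|w-w^S\|\leq\kappa\|s\|$.
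\end{definition}

\begin{lemma}\label{lem:stiff}
If $(G,p)$ is $\kappa$-stiff, then $a_d(G)\geq1/(9\kappa^2)$.
\end{lemma}

\begin{proof}
Let $m^S(v)$ be the orthogonal projection of $w^S(v)$ onto $\mathbf1^\perp$. The velocity assignments $m^S$ form a space $\mathcal T$ of dimension at most $\binom{d+1}{2}$. Let $m$ be a velocity assignment orthogonal to $\mathcal T$, and put $w(v)=m(v)-\langle m(v),p(v)\rangle\mathbf1$. Then $w$ is a field, $m(v)$ is the orthogonal projection of $w(v)$ onto $\mathbf1^\perp$, and
\[
s(uv)=-\langle p(u)-p(v),\,m(u)-m(v)\rangle.
\]
Hence, for a suitable $S$,
\[
\|m\|\leq\|m-m^S\|\leq\|w-w^S\|\leq\kappa\|s\|\leq3\kappa\|R(G,p)m\|.
\]
The result follows from the Courant--Fischer theorem.
\end{proof}

A \emph{cell} $A$ is a list of vertices $A_0,\dots,A_d$ with $p(A_i)=e_i$. Given a field $w$, the \emph{state} of $A$ is the matrix $X^A$ with entries $X^A_{ij}=w(A_i)_j$. It lies in the space $\mathcal X$ of matrices of order $d+1$ with zero diagonal. Under the trivial field $w^S$, every cell has state $S$. We write $\Pi X=\frac12(X-X^T)$ for the orthogonal projection of $\mathcal X$ onto the skew-symmetric matrices.

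\section{Gain graphs and averaging networks}\label{sec:gain}

We first describe the systems of averaging equations which our frameworks will simulate.

\begin{definition}
A \emph{network} $\mathcal N$ consists of a finite set $N$ of \emph{nodes}, a \emph{weight} $\theta_a\in\{\frac12,1\}$ for each node $a$, and two maps $f_1,f_2:N\to N$ such that
\begin{equation}\label{eq:two}
|f_1^{-1}(a)|+|f_2^{-1}(a)|=2\qquad\text{for all }a\in N.
\end{equation}
Its \emph{averaging operator} $W$ acts on $\R^N$ by
\[
(Wx)(a)=\theta_a\,x(f_1(a))+(1-\theta_a)\,x(f_2(a)).
\]
For $0<\delta\leq1$, we say $\mathcal N$ has \emph{gap} $\delta$ if $\|x-Wx\|\geq\delta\|x\|$ whenever $\sum_ax(a)=0$. A \emph{root} is a node $r$ with $\theta_r=1$ and $f_1(r)=r$.
\end{definition}

If $\theta_a=1$, then $f_2(a)$ has no effect on $W$. Such values of $f_2$ serve only to satisfy \eqref{eq:two}, which will control the degrees of our graphs.

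\subsection{Lifts and expanding groups}

Let $\Gamma$ be a finite group. A \emph{$\Gamma$-gain graph} is a directed multigraph in which each edge $e$ has a label $\psi(e)\in\Gamma$, called its \emph{gain}. Its \emph{lift} has a vertex $(v,\gamma)$ for each vertex $v$ and each $\gamma\in\Gamma$, and an edge from $(u,\gamma)$ to $(v,\gamma\psi(e))$ for each edge $e=(u,v)$ and each $\gamma\in\Gamma$. The group acts freely on the lift by left multiplication.

Let $\pi$ be the right regular representation, so that $(\pi(\gamma')x)(\gamma)=x(\gamma\gamma')$ for $x\in\mathbb C^\Gamma$. The constant functions carry the trivial representation. The functions with sum zero form an orthogonal sum of non-trivial irreducible representations $\rho$, in which every such $\rho$ occurs. Thus an operator built from the $\pi(\gamma)$ splits into blocks, and each block is obtained by substituting some irreducible representation for $\pi$.

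\begin{definition}
Let $\gamma_1,\gamma_2\in\Gamma$ and $0<h\leq1$. The triple $(\Gamma,\gamma_1,\gamma_2)$ is \emph{$h$-expanding} if
\begin{equation}\label{eq:expanding}
\|x-\rho(\gamma_1)x\|^2+\|x-\rho(\gamma_2)x\|^2\geq h\|x\|^2
\end{equation}
for every non-trivial irreducible unitary representation $\rho$ of $\Gamma$ and every vector $x$.
\end{definition}

Equivalently, the Laplacian of the $4$-regular Cayley multigraph has spectral gap at least $h$. We need the following standard consequence of Selberg's theorem \cite{Selberg}; see \cite[Chapter 4]{Lubotzky}. It is also a special case of \cite[Theorem 1]{BV}.

\begin{theorem}\label{thm:selberg}
There is an $h_0>0$ such that, for every integer $q\geq2$, the matrices
\[
\gamma_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
and the subgroup of $SL_2(\mathbb Z/q\mathbb Z)$ which they generate form an $h_0$-expanding triple.
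\end{theorem}

If $q$ is a power of $2$, this subgroup lies in the kernel of reduction modulo $2$, so it is a $2$-group. Its order is at least $q/2$. A finite $2$-group has a chain of normal subgroups in which every step has index $2$, and a quotient of an $h_0$-expanding triple is $h_0$-expanding. Hence, for every $\tau\geq0$, there are surjective homomorphisms
\begin{equation}\label{eq:chain}
\Gamma_\tau\to\Gamma_{\tau-1}\to\cdots\to\Gamma_0,\qquad|\Gamma_t|=2^t,
\end{equation}
and elements $\gamma_1,\gamma_2\in\Gamma_\tau$ whose images make every $\Gamma_t$ an $h_0$-expanding triple. We use the same names for these images.

\subsection{A network with a free action}

The lift of one vertex with two loops, with gains $\gamma_1$ and $\gamma_2$, defines a network $\mathcal N(\Gamma)$. Its node set is $\Gamma$, all weights are $\frac12$, and $f_i(\gamma)=\gamma\gamma_i$.

\begin{lemma}\label{lem:free}
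If $(\Gamma,\gamma_1,\gamma_2)$ is $h$-expanding, then $\mathcal N(\Gamma)$ has gap $h/4$.
\end{lemma}

\begin{proof}
The block of $\Id-W$ corresponding to $\rho$ is $O_\rho=\Id-\frac12(\rho(\gamma_1)+\rho(\gamma_2))$. If $\rho$ is non-trivial, then
\[
\|x\|\,\|O_\rho x\|\geq\operatorname{Re}\langle x,O_\rho x\rangle=\frac14\sum_{i=1}^2\|x-\rho(\gamma_i)x\|^2\geq\frac h4\|x\|^2.\qedhere
\]
\end{proof}

\subsection{A network with a fixed node}

To obtain minimally rigid graphs, we need networks with a root. For $k\geq1$, let $\gamma_k$ be $\gamma_1$ if $k$ is odd and $\gamma_2$ if $k$ is even, and let $M_k=\frac12(\Id+\pi(\gamma_k))$. Note that $\|M_k\|\leq1$.

\begin{lemma}\label{lem:contract}
There is an absolute constant $\ell\geq2$ such that, for every $h_0$-expanding triple and every function $x$ on $\Gamma$ with sum zero, $\|M_\ell\cdots M_1x\|\leq\frac12\|x\|$.
\end{lemma}

\begin{proof}
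Let $b_1=\|x-M_1x\|$ and $b_2=\|M_1x-M_2M_1x\|$. By the parallelogram law,
\[
\|M_2M_1x\|^2=\|x\|^2-b_1^2-b_2^2.
\]
We also have $\|x-\pi(\gamma_1)x\|=2b_1$ and $\|x-\pi(\gamma_2)x\|\leq2b_1+2b_2$. Summing \eqref{eq:expanding} over the non-trivial blocks gives $h_0\|x\|^2\leq12(b_1^2+b_2^2)$. So $\|M_2M_1x\|^2\leq(1-h_0/12)\|x\|^2$. Since $M_2M_1x$ again has sum zero, any even $\ell$ with $(1-h_0/12)^{\ell/4}\leq\frac12$ will do.
\end{proof}

Fix $\tau\geq0$ and a chain as in \eqref{eq:chain}. We define a network $\mathcal N_\tau$ whose nodes are a root $r$ and the triples $(t,k,\gamma)$ with $0\leq t\leq\tau$, $0\leq k\leq\ell$ and $\gamma\in\Gamma_t$.
\begin{itemize}
\item If $k\geq1$, then $(t,k,\gamma)$ has weight $\frac12$. It is mapped to $(t,k-1,\gamma)$ by $f_1$, and to $(t,k-1,\gamma\gamma_k)$ by $f_2$.
\item If $t\geq1$, then $(t,0,\gamma)$ has weight $1$. It is mapped by $f_1$ to $(t-1,\ell,\gamma')$, where $\gamma'$ is the image of $\gamma$ in $\Gamma_{t-1}$.
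\item The nodes $r$ and $(0,0,\mathrm{id})$ have weight $1$, and $f_1$ maps both to $r$.
\end{itemize}
So far every node has exactly two preimages, except for the $2^\tau$ nodes $(\tau,\ell,\gamma)$, which have none. There are $1+\sum_{t=0}^\tau2^t=2^{\tau+1}$ nodes of weight $1$. On these, we let $f_2$ be any two-to-one map onto the nodes $(\tau,\ell,\gamma)$. Then \eqref{eq:two} holds. The number of nodes is
\begin{equation}\label{eq:size}
|N_\tau|=1+(\ell+1)(2^{\tau+1}-1).
\end{equation}

\begin{proposition}\label{prop:tower}
For all $\tau\geq0$, the network $\mathcal N_\tau$ has gap $1/(7(\ell+1))$.
\end{proposition}

\begin{proof}
Let $x\in\R^{N_\tau}$ and $z=x-Wx$. It is enough to show that $x$ lies within distance $7(\ell+1)\|z\|$ of a constant function.

The group $\Gamma_\tau$ acts on the nodes by fixing $r$ and multiplying the third coordinate on the left. This action commutes with $W$, because the arbitrary values of $f_2$ do not occur in $W$. So $W$ preserves the space of functions which are constant on every orbit, and also its orthogonal complement, which consists of the functions with sum zero on every orbit. We may therefore treat these two spaces separately.

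Let $x_{t,k}$ and $z_{t,k}$ be the restrictions of $x$ and $z$ to the orbit $\{(t,k,\gamma):\gamma\in\Gamma_t\}$. Then
\begin{equation}\label{eq:recursion}
x_{t,k}=M_kx_{t,k-1}+z_{t,k}\quad(k\geq1),\qquad x_{t,0}=Jx_{t-1,\ell}+z_{t,0}\quad(t\geq1),
\end{equation}
and $x_{0,0}=x(r)+z_{0,0}$. Here $J$ is the pull-back from $\Gamma_{t-1}$ to $\Gamma_t$, which multiplies norms by $\sqrt2$ and preserves the property of having sum zero. For $0\leq t\leq\tau$, put
\[
\alpha_t=\|x_{t,\ell}\|,\qquad\zeta_t=\sum_{k=0}^\ell\|z_{t,k}\|.
\]
By the Cauchy--Schwarz inequality, $\|\zeta\|\leq\sqrt{\ell+1}\,\|z\|$.

\medskip
\noindent\textbf{Case 1:} \emph{$x$ has sum zero on every orbit.}

Then $x(r)=0$ and $x_{0,k}=0$ for all $k$. For $t\geq1$, Equation~\eqref{eq:recursion} and Lemma~\ref{lem:contract} give
\[
\alpha_t\leq\frac{\alpha_{t-1}}{\sqrt2}+\zeta_t,\qquad\|x_{t,k}\|\leq\sqrt2\,\alpha_{t-1}+\zeta_t.
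\]
The first inequality implies $\|\alpha\|\leq\|\alpha\|/\sqrt2+\|\zeta\|$, so $\|\alpha\|\leq4\|\zeta\|$. The second then yields
\[
\|x\|\leq\sqrt{\ell+1}\,(\sqrt2\|\alpha\|+\|\zeta\|)\leq7(\ell+1)\|z\|.
\]

\noindent\textbf{Case 2:} \emph{$x$ is constant on every orbit.}

Subtracting a constant from $x$ does not change $z$, so we may assume that $\alpha_\tau=0$. Each $M_k$ fixes the constant functions. Reading \eqref{eq:recursion} backwards, we find
\[
\|x_{t,k}\|\leq\alpha_t+\zeta_t,\qquad|x(r)|\leq\alpha_0+\zeta_0,\qquad\sqrt2\,\alpha_{t-1}\leq\alpha_t+\zeta_t\quad(t\geq1).
\]
Since $\alpha_\tau=0$, the last inequality implies $\sqrt2\|\alpha\|\leq\|\alpha\|+\|\zeta\|$, so $\|\alpha\|\leq3\|\zeta\|$. Hence
\[
\|x\|\leq\sqrt{\ell+2}\,(\|\alpha\|+\|\zeta\|)\leq7(\ell+1)\|z\|.\qedhere
\]
\end{proof}

\section{Extensions of cells}\label{sec:extensions}

A \emph{$0$-extension} adds a vertex and joins it to $d$ existing vertices. We now introduce two moves, each of which is a sequence of $0$-extensions. Throughout this section we fix $0<\varepsilon\leq\frac12$. None of the constants will depend on $d$.

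\begin{definition}
A \emph{cell-extension} of a cell $A$ adds a cell $A'$ and the edges $A'_iA_j$ for all $i\neq j$.
\end{definition}

By \eqref{eq:strain}, every field satisfies
\begin{equation}\label{eq:cell}
X^{A'}_{ij}=-X^A_{ji}+s(A'_iA_j)\qquad(i\neq j).
\end{equation}
So, up to the strains, a cell-extension applies the isometry $X\mapsto-X^T$ to the state.

The second move depends on a weight $\theta\in\{\frac12,1\}$ and an involution $j\mapsto\bar j$ of $\{0,\dots,d\}$, which may have fixed points. An ordered pair $(i,j)$ with $i\neq j$ is \emph{active} if $\bar j\notin\{i,j\}$. In this case $(i,\bar j)$ is a second active pair. Put
\[
t_P=(1-\theta)\varepsilon,\qquad t_Q=-\theta\varepsilon,
\]
so that $t_P-t_Q=\varepsilon$ and $\theta t_P+(1-\theta)t_Q=0$.

\begin{definition}\label{def:lever}
A \emph{lever-extension} of a pair of disjoint cells $(A,B)$ adds six cells $C$, $D$, $P'$, $Q'$, $A'$, $B'$, together with vertices $P_j$ and $Q_j$, for $0\leq j\leq d$, at the points
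\[
p(P_j)=(1-t_P)e_j+t_Pe_{\bar j},\qquad p(Q_j)=(1-t_Q)e_j+t_Qe_{\bar j}.
\]
For every ordered pair $(i,j)$ with $i\neq j$, it adds the edges of the two paths
\begin{equation}\label{eq:paths}
A_i,\,P_j,\,U_i,\,P'_j,\,A'_i\qquad\text{and}\qquad B_i,\,Q_j,\,V_i,\,Q'_j,\,B'_i,
\end{equation}
where
\[
(U,V)=\begin{cases}
(C,C)&\text{if $(i,j)$ is active and $j<\bar j$},\\
(D,D)&\text{if $(i,j)$ is active and $j>\bar j$},\\
(C,D)&\text{if $(i,j)$ is not active}.
\end{cases}
\]
We call $(A',B')$ the \emph{output} of the move (see Figure~\ref{fig:lever}).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.6,yscale=0.75,every node/.style={inner sep=1.5pt,font=\small}]
\foreach \i in {0,1,2}{
\node (A\i) at (0,-\i) {$A_{\i}$}; \node (B\i) at (0,-3.5-\i) {$B_{\i}$};
\node (P\i) at (1,-\i) {$P_{\i}$}; \node (Q\i) at (1,-3.5-\i) {$Q_{\i}$};
\node (C\i) at (2,-\i) {$C_{\i}$}; \node (D\i) at (2,-3.5-\i) {$D_{\i}$};
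\node (nP\i) at (3,-\i) {$P'_{\i}$}; \node (nQ\i) at (3,-3.5-\i) {$Q'_{\i}$};
\node (nA\i) at (4,-\i) {$A'_{\i}$}; \node (nB\i) at (4,-3.5-\i) {$B'_{\i}$};}
\foreach \i/\j in {0/1,0/2,1/0,1/2,2/0,2/1}{
\draw (A\i)--(P\j); \draw (B\i)--(Q\j); \draw (nA\i)--(nP\j); \draw (nB\i)--(nQ\j);}
\foreach \u/\v in {P0/C1,P1/C0,P2/C0,P2/C1,Q0/D1,Q1/D0,Q2/D0,Q2/D1}{
\draw (\u)--(\v); \draw (n\u)--(\v);}
\foreach \u/\v in {P0/C2,Q0/C2,P1/D2,Q1/D2}{
\draw[very thick] (\u)--(\v); \draw[very thick] (n\u)--(\v);}
\end{tikzpicture}
\caption{The graph of a lever-extension for $d=2$ and the involution which swaps $0$ and $1$. The active pairs are $(2,0)$ and $(2,1)$, and the bold edges meet the two levers $C_2$ and $D_2$.}
\label{fig:lever}
\end{figure}

The vertices form five layers $(A,B)$, $(P,Q)$, $(C,D)$, $(P',Q')$ and $(A',B')$, each of size $2(d+1)$. Any two consecutive layers are joined by a simple $d$-regular bipartite graph. Indeed, each vertex outside the middle layer lies on exactly $d$ of the paths \eqref{eq:paths}. Each of $C_i$ and $D_i$ lies on one path for every inactive pair $(i,j)$, and on two paths for every couple of active pairs $(i,j),(i,\bar j)$, which again makes $d$ in total. All new bars have positive length, and none is longer than $\sqrt2(1+\varepsilon)<3$.

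For an active pair with $j<\bar j$, the joint $C_i$ is held by two nearly parallel bars to $P_j$ and $Q_j$. Its velocity towards $e_j$ is therefore close to a weighted average of those of $A_i$ and $B_i$. To state this precisely, define linear maps $\Phi_0,\Phi_1$ on $\mathcal X\oplus\mathcal X$ as follows. If $(i,j)$ is active, then both $(i,j)$-entries of $\Phi_0(X,X')$ equal
\[
\theta X_{ij}+(1-\theta)X'_{ij},
\]
and both $(i,j)$-entries of $\Phi_1(X,X')$ equal
\[
\theta(1-\theta)(\Delta_{i\bar j}-\Delta_{ij}),\qquad\text{where }\Delta=X-X'.
\]
If $(i,j)$ is not active, then $\Phi_0$ leaves the two $(i,j)$-entries unchanged, and $\Phi_1$ sets them to zero. We have $\|\Phi_0\|\leq\sqrt2$. Since $\theta(1-\theta)\leq\frac14$ and $\|\Delta\|\leq\sqrt2\,\|(X,X')\|$, we also have $\|\Phi_1\|\leq\sqrt2\cdot\frac14\cdot2\cdot\sqrt2=1$.

\begin{lemma}\label{lem:lever}
There is a constant $K_0$, depending only on $\varepsilon$, with the following property. Let $w$ be a field on a lever-extension of $(A,B)$, let $w_{\mathrm{new}}$ be its restriction to the new vertices, and let $s$ be its strain on the new edges. Then
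\begin{itemize}
\item[(i)] $\|(X^{A'},X^{B'})-(\Phi_0+\varepsilon\Phi_1)(X^A,X^B)\|\leq K_0\|s\|$; and
\item[(ii)] $\|w_{\mathrm{new}}\|\leq K_0(\|(X^A,X^B)\|+\|s\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\neq j$, the four edges of the first path in \eqref{eq:paths} give
\begin{align}
(1-t_P)X^A_{ij}+t_PX^A_{i\bar j}+w(P_j)_i&=s(A_iP_j),\label{eq:e1}\\
(1-t_P)X^U_{ij}+t_PX^U_{i\bar j}+w(P_j)_i&=s(P_jU_i),\label{eq:e2}\\
X^U_{ij}+X^{P'}_{ji}&=s(U_iP'_j),\label{eq:e3}\\
X^{A'}_{ij}+X^{P'}_{ji}&=s(P'_jA'_i).\label{eq:e4}
\end{align}
The second path gives the same equations with $B,Q,V$ in place of $A,P,U$. We solve them one layer at a time.

Equation~\eqref{eq:e1} determines $w(P_j)_i$ for $i\neq j$. The remaining coordinate is determined by $\langle w(P_j),p(P_j)\rangle=0$. It is $0$ if $\bar j=j$, and otherwise it is $-t_P(1-t_P)^{-1}w(P_j)_{\bar j}$. The same holds for $Q_j$.

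Next consider \eqref{eq:e2}. If $(i,j)$ is not active, the terms involving $X^U=X^C$ reduce to $X^C_{ij}$ when $\bar j=j$, and to $(1-t_P)X^C_{ij}$ when $\bar j=i$. This determines $X^C_{ij}$, and the second path determines $X^D_{ij}$. If $(i,j)$ is active, then $U=V$, and the two paths give a linear system for $X^U_{ij}$ and $X^U_{i\bar j}$ with matrix
\[
\begin{pmatrix}1-t_P&t_P\\1-t_Q&t_Q\end{pmatrix},
\]
whose determinant is $-\varepsilon$. The pair $(i,\bar j)$ does the same for the other one of $C$ and $D$. So $X^C$ and $X^D$ are determined. Finally, \eqref{eq:e3} and \eqref{eq:e4} determine the last two layers.

In each of these four steps, the coordinates of the new layer are obtained from those of the previous layer and from $s$ by a matrix with at most four non-zero entries in each row and each column. All entries have absolute value at most $2/\varepsilon$, so this matrix has operator norm at most $8/\varepsilon$. Hence $w_{\mathrm{new}}$ is a linear function of $(X^A,X^B,s)$, whose norm is bounded in terms of $\varepsilon$ alone. This proves (ii), and it reduces (i) to the case $s=0$.

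So let $s=0$. By \eqref{eq:e3} and \eqref{eq:e4}, we have $X^{A'}_{ij}=X^U_{ij}$ and $X^{B'}_{ij}=X^V_{ij}$. If $(i,j)$ is not active, then \eqref{eq:e1} and \eqref{eq:e2} give $X^U_{ij}=X^A_{ij}$, and similarly $X^V_{ij}=X^B_{ij}$. If $(i,j)$ is active, they give
\begin{align*}
X^U_{ij}+t_P(X^U_{i\bar j}-X^U_{ij})&=X^A_{ij}+t_P(X^A_{i\bar j}-X^A_{ij}),\\
X^U_{ij}+t_Q(X^U_{i\bar j}-X^U_{ij})&=X^B_{ij}+t_Q(X^B_{i\bar j}-X^B_{ij}).
\end{align*}
Adding $\theta$ times the first equation to $1-\theta$ times the second, we obtain
\[
X^U_{ij}=\theta X^A_{ij}+(1-\theta)X^B_{ij}+\varepsilon\theta(1-\theta)(\Delta_{i\bar j}-\Delta_{ij}),
\]
where $\Delta=X^A-X^B$. This proves (i).
\end{proof}

We now combine these moves so that every entry is averaged. Since $d\geq2$, there is a cycle through the vertices $0,1,\dots,d$. Partition its edges into three matchings, one of which may be empty, and view the matchings as involutions $\mu_1,\mu_2,\mu_3$. Every $j$ has two neighbours on the cycle, and at least one of them differs from any given $i$. Hence
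\begin{equation}\label{eq:active}
\text{every pair $(i,j)$ with $i\neq j$ is active for at least one of $\mu_1,\mu_2,\mu_3$.}
\end{equation}
This is where the assumption $d\geq2$ is needed.

\begin{definition}\label{def:mixer}
Let $\theta\in\{\frac12,1\}$, and let $q\geq0$ be an integer, with $q=0$ if $\theta=\frac12$. The \emph{mixer} with weight $\theta$ and \emph{delay} $q$ is built from two disjoint \emph{input} cells $(A,B)$, with no edges, by the following moves. After each move, we continue with the newest pair of cells.
\begin{enumerate}
\item Apply $q$ successive cell-extensions to the second cell.
\item Apply three lever-extensions with weight $\theta$ and involutions $\mu_1,\mu_2,\mu_3$.
\item Apply one cell-extension to the second cell.
\item Apply three lever-extensions with weight $\frac12$ and involutions $\mu_1,\mu_2,\mu_3$.
\end{enumerate}
The final two cells $(A',B')$ are the \emph{outputs} of the mixer.
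\end{definition}

A mixer has $(49+q)(d+1)$ vertices besides its inputs, and $d$ times as many edges. The vertices of the inputs and outputs have degree $d$, and all other vertices have degree $2d$. No edge joins two vertices which both lie in the inputs or outputs. The delay will be used only to adjust the number of vertices.

\begin{lemma}\label{lem:mixer}
For every $q_0\geq0$ there is a constant $K$, depending only on $\varepsilon$ and $q_0$, with the following property. Let $w$ be a field, with strain $s$, on a mixer with weight $\theta$ and delay at most $q_0$. Put $Y=\Pi(\theta X^A+(1-\theta)X^B)$. Then
\begin{itemize}
\item[(i)] $\|(X^{A'}-Y,\,X^{B'}-Y)\|\leq200\,\varepsilon\,\|(X^A,X^B)\|+K\|s\|$; and
\item[(ii)] $\|w\|\leq K(\|(X^A,X^B)\|+\|s\|)$.
\end{itemize}
\end{lemma}

\begin{proof}
The mixer is built by at most $q_0+7$ moves, so (ii) follows from \eqref{eq:cell} and Lemma~\ref{lem:lever}(ii).

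To each move we attach a linear map on $\mathcal X\oplus\mathcal X$. For a cell-extension this is the isometry $(X,X')\mapsto(X,-(X')^T)$, and for a lever-extension it is $\Phi_0+\varepsilon\Phi_1$, which has norm at most $2$. Let $\Psi$ be the composition of these maps. By \eqref{eq:cell} and Lemma~\ref{lem:lever}(i), and after increasing $K$,
\[
\|(X^{A'},X^{B'})-\Psi(X^A,X^B)\|\leq K\|s\|.
\]
Let $\Psi_0$ be the composition in which each $\Phi_0+\varepsilon\Phi_1$ is replaced by $\Phi_0$. Making these six replacements one at a time, we see that $\|\Psi-\Psi_0\|\leq6\cdot2^5\varepsilon<200\varepsilon$.

It remains to compute $\Psi_0(X^A,X^B)$. Let $Z=\theta X^A+(1-\theta)X^B$. Step~1 does not change this combination, because $q>0$ only if $\theta=1$. In Step~2, both $(i,j)$-entries become $Z_{ij}$ the first time that $(i,j)$ is active, and they do not change afterwards. By \eqref{eq:active}, Step~2 ends with $(Z,Z)$. Step~3 turns this into $(Z,-Z^T)$. By the same argument as for Step~2, Step~4 ends with $(\Pi Z,\Pi Z)=(Y,Y)$.
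\end{proof}

\section{A network with a gap gives a stiff framework}\label{sec:transfer}

Let $\mathcal N$ be a network. For each node $a$, take a mixer with weight $\theta_a$ and some delay $q_a$. Identify its first input with an output of the mixer of $f_1(a)$, and its second input with an output of the mixer of $f_2(a)$. By \eqref{eq:two}, this can be done so that every output is used exactly once. Identified vertices have the same position, so we obtain a framework. We call its graph $G(\mathcal N)$.

Suppose that $\mathcal N$ has a root $r$. Then we also define a graph $G^-(\mathcal N)$, in which we omit the identification of the first input $A^*$ of the mixer of $r$, and instead add all $\binom{d+1}{2}$ edges within $A^*$. Exactly one output cell remains unused. We call it the \emph{end cell}.

The properties listed after Definition~\ref{def:mixer} give the following. Put $\nu=\sum_{a}(49+q_a)$.
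\begin{itemize}
\item The graph $G(\mathcal N)$ is simple and $2d$-regular, and it has $\nu(d+1)$ vertices.
\item The graph $G^-(\mathcal N)$ is simple, and it has $n=(\nu+1)(d+1)$ vertices and
\[
d\nu(d+1)+\binom{d+1}{2}=dn-\binom{d+1}{2}
\]
edges. The vertices of the end cell are pairwise non-adjacent and have degree $d$. All other vertices have degree $2d$.
\end{itemize}

\begin{theorem}\label{thm:transfer}
Let $\mathcal N$ be a network with gap $\delta$, suppose that all delays are at most $q_0$, and let $\varepsilon=\delta/1200$. Then the framework on $G(\mathcal N)$ is $\kappa$-stiff, where $\kappa$ depends only on $\delta$ and $q_0$. If $\mathcal N$ has a root, the same is true for $G^-(\mathcal N)$.
\end{theorem}

\begin{proof}
We treat both graphs together. For $G(\mathcal N)$, all references to $A^*$ should be ignored. Let $w$ be a field with strain $s$. For each node $a$, let $X_1(a),X_2(a)$ be the states of the inputs of its mixer, let $X'_1(a),X'_2(a)$ be the states of its outputs, and put
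\[
Y(a)=\Pi\bigl(\theta_aX_1(a)+(1-\theta_a)X_2(a)\bigr).
\]
Subtracting a trivial field $w^S$ from $w$ leaves $s$ unchanged and subtracts $S$ from every $Y(a)$. So we may assume that $\sum_aY(a)=0$. We will show that $\|w\|\leq\kappa\|s\|$.

Let $\xi$ be the norm of the family consisting of the states of all output cells and of $A^*$, and let
\[
\eta=\Bigl(\sum_a\|X'_1(a)-Y(a)\|^2+\|X'_2(a)-Y(a)\|^2\Bigr)^{1/2}.
\]
Each of these cells is used at most once as an input, and each edge lies in at most one mixer. So Lemma~\ref{lem:mixer}(i) and Minkowski's inequality give
\begin{equation}\label{eq:eta}
\eta\leq200\,\varepsilon\,\xi+K\|s\|.
\end{equation}

Let $W$ act on $Y$ entry by entry. If $a$ is a root, then $Y(a)-(WY)(a)=0$. For any other node $a$, since all values of $Y$ are skew-symmetric,
\[
Y(a)-(WY)(a)=\Pi\Bigl(\theta_a\bigl(X_1(a)-Y(f_1(a))\bigr)+(1-\theta_a)\bigl(X_2(a)-Y(f_2(a))\bigr)\Bigr),
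\]
and $X_i(a)$ is the state of an output of the mixer of $f_i(a)$. Each output occurs at most once in these expressions. Hence $\|Y-WY\|\leq\eta$. Since $\mathcal N$ has gap $\delta$, it follows that
\begin{equation}\label{eq:Y}
\|Y\|\leq\eta/\delta.
\end{equation}

The edge $A^*_iA^*_j$ has strain $X^{A^*}_{ij}+X^{A^*}_{ji}$, and $Y(r)=\Pi X^{A^*}$. Thus $\|X^{A^*}-Y(r)\|\leq\|s\|$. Now compare the state of each output of the mixer of $a$ with $Y(a)$, and the state of $A^*$ with $Y(r)$. Each value of $Y$ is used at most three times, so by \eqref{eq:Y} and \eqref{eq:eta},
\[
\xi\leq\sqrt3\,\|Y\|+\eta+\|s\|\leq\frac{3\eta}{\delta}+\|s\|\leq\frac\xi2+\Bigl(\frac{3K}{\delta}+1\Bigr)\|s\|.
\]
Therefore $\xi\leq(6K/\delta+2)\|s\|$. Every vertex lies in some mixer, so Lemma~\ref{lem:mixer}(ii) gives
\[
\|w\|\leq K(\xi+\|s\|)\leq K(6K/\delta+3)\|s\|.\qedhere
\]
\end{proof}

\section{Final results}\label{sec:final}

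We first give the symmetric counterexamples. Take a mixer with weight $\frac12$, and direct each edge at an input towards that input. Label the edges at the first input with $\gamma_1$, those at the second input with $\gamma_2$, and all other edges, directed arbitrarily, with the identity. Then identify each input with the corresponding output. The result is a $2d$-regular gain graph $G_d$ on $49(d+1)$ vertices.

\begin{theorem}\label{thm:symmetric}
For every $0<h\leq1$ there is a constant $c(h)>0$ such that, for all $d\geq2$ and every $h$-expanding triple $(\Gamma,\gamma_1,\gamma_2)$, the lift $G$ of $G_d$ is a simple $2d$-regular graph with $a_d(G)\geq c(h)$.
\end{theorem}

\begin{proof}
The lift is the graph $G(\mathcal N(\Gamma))$ in which the $i$th input of the mixer of $\gamma$ is the $i$th output of the mixer of $\gamma\gamma_i$. Apply Lemma~\ref{lem:free}, Theorem~\ref{thm:transfer} and Lemma~\ref{lem:stiff}.
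\end{proof}

Together with Theorem~\ref{thm:selberg}, this disproves the conjecture for every $d\geq2$. The networks with a fixed node give our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for all $d\geq2$.
\begin{itemize}
\item[(i)] For every $n\geq d+1$, there is a minimally $d$-rigid graph $G$ on $n$ vertices with maximum degree at most $2d$ and $a_d(G)\geq c$.
\item[(ii)] For every multiple $n\geq2d+2$ of $d+1$, there is a $2d$-regular graph $G$ on $n$ vertices with $a_d(G)\geq c$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $n=\nu(d+1)+\nu'$ with $\nu\geq1$ and $0\leq\nu'\leq d$. We first construct a $\kappa$-stiff framework $(G',p)$, for an absolute constant $\kappa$, with $\nu(d+1)$ vertices and $d\nu(d+1)-\binom{d+1}{2}$ edges. It will have a cell $O$ whose vertices have degree $d$, and all its other vertices will have degree $2d$. If $\nu\geq2$, the vertices of $O$ will be pairwise non-adjacent.

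Let $\nu_\tau=49|N_\tau|+1$ and $q_0=49(\ell+1)$. By \eqref{eq:size}, we have $\nu_{\tau+1}-\nu_\tau=2^{\tau+1}q_0$.

\medskip
\noindent\textbf{Case 1:} \emph{$\nu\geq\nu_0$.}

Choose $\tau$ with $\nu_\tau\leq\nu<\nu_{\tau+1}$. The network $\mathcal N_\tau$ has $2^{\tau+1}$ nodes of weight $1$, so we may give them delays of at most $q_0$ with sum $\nu-\nu_\tau$. Let $G'=G^-(\mathcal N_\tau)$, and let $O$ be its end cell. The required properties follow from Proposition~\ref{prop:tower} and Section~\ref{sec:transfer}.

\medskip
\noindent\textbf{Case 2:} \emph{$\nu<\nu_0$.}

Start with a complete graph on a cell $A^*$, apply $\nu-1$ successive cell-extensions, and let $O$ be the last cell. Given a field with strain $s$, subtract the trivial field $w^S$ with $S=\Pi X^{A^*}$. Then $\|X^{A^*}\|\leq\|s\|$. By \eqref{eq:cell}, the state of each of the $\nu$ cells has norm at most $\nu\|s\|$. So the framework is $\nu_0^2$-stiff.

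\medskip
To prove (i), let $G$ be obtained from $G'$ by adding just $\nu'$ of the vertices of a cell-extension of $O$, together with their edges. Then $G$ has $n$ vertices, $dn-\binom{d+1}{2}$ edges and maximum degree at most $2d$. Given a field on $G$ with strain $s$, subtract a trivial field so that its norm on $G'$ is at most $\kappa\|s\|$. By \eqref{eq:cell}, its norm on the new vertices is then at most $(\kappa+1)\|s\|$. So the framework is $(2\kappa+1)$-stiff, and Lemma~\ref{lem:stiff} gives
\[
a_d(G)\geq c:=\frac{1}{9(2\kappa+1)^2}.
\]
In particular $G$ is $d$-rigid, and by its number of edges it is minimally $d$-rigid.

In (ii) we have $\nu\geq2$ and $\nu'=0$. Adding all edges within $O$ to $G'$ gives a simple $2d$-regular graph, and it does not decrease $a_d$.
\end{proof}

\begin{remark}
By \eqref{eq:trace}, we have $a_d(G)\leq2$ for every graph as in (i), and $a_d(G)\leq\frac83$ for every graph as in (ii). So only the value of $c$ can be improved. Also, for large $n$, a graph with maximum degree less than $2d$ has fewer than $dn-\binom{d+1}{2}$ edges, and so it is not $d$-rigid.
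\end{remark}

\begin{corollary}
Let $d\geq2$. There is a family of $k$-regular $d$-rigidity expanders if and only if $k\geq2d$. In that case, the family can be chosen so that $a_d\geq c$, where $c$ is the constant of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Necessity was noted in the remark. For $k\geq2d$, take a graph from Theorem~\ref{thm:main}(ii) whose order $n$ is even and at least $2k$. The complement of a graph on $n$ vertices with maximum degree less than $k$ has minimum degree at least $n/2$. By Dirac's theorem it has a Hamilton cycle, and hence a perfect matching. So we may add $k-2d$ perfect matchings, one at a time.
\end{proof}

\section{Lifts by abelian groups}\label{sec:abelian}

The groups in \cite{LPS} are cyclic, so that all their irreducible representations are characters. Such groups cannot replace the expanding groups in Theorem~\ref{thm:symmetric}, whatever gain graph and realisation are chosen. The argument is the usual one for abelian Cayley graphs.

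\begin{proposition}
Fix $d$ and a finite directed multigraph. Label it with gains from a finite abelian group $\Gamma$ in such a way that the lift $G$ is simple. Then $a_d(G)\to0$ as $|\Gamma|\to\infty$, uniformly in the gains.
\end{proposition}

\begin{proof}
Let the multigraph have $q$ edges, let $k$ be a positive integer, and suppose that $|\Gamma|>\binom{d+1}{2}k^q$. Divide the unit circle into $k$ equal arcs. By the pigeonhole principle, there are more than $\binom{d+1}{2}$ characters which agree, for every edge $e$, on the arc containing the value at $\psi(e)$. Dividing by one of them, we obtain more than $\binom{d+1}{2}$ characters $\rho$ with $|\rho(\psi(e))-1|\leq2\pi/k$ for all $e$.

Let $m(v,\gamma)=\sum_\rho\rho(\gamma)b_\rho$, where the sum is over these characters and $b_\rho\in\mathbb C^d$. By the orthogonality of characters, every realisation $p$ satisfies
\[
\|R(G,p)m\|^2\leq\sum_{uv\in E(G)}\|m(u)-m(v)\|^2\leq q\,(2\pi/k)^2\,\|m\|^2.
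\]
These $m$ form a space of dimension greater than $\binom{d+1}{2}$, so $a_d(G)\leq4\pi^2q/k^2$.
\end{proof}

We have not tried to optimise the constant $c$, and the value given by the proof is very small. It would be of interest to determine the upper limit of $a_d(G)$ over large $2d$-regular graphs, even for $d=2$. Our graphs are also highly structured, and we do not know whether random $2d$-regular graphs are $d$-rigidity expanders.

\end{document}
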